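\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Hy}{\mathbb H}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\Eis}{\mathcal E_k^{(n)}(\N,\chi)}
\newcommand{\tp}{\,{}^t}
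\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Eisenstein series of arbitrary level]{Hecke eigenforms and Jordan blocks for Siegel Eisenstein series of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the space of Siegel Eisenstein series of degree $n\ge2$, weight $k>(n+3)/2$, level $\N$ and character $\chi$ has a basis of simultaneous eigenforms for the full Hecke algebra. For $k>n$ this happens if and only if $\N/\lcm(\rad\N,\cond\chi^2)$ is square-free. For $k\le n$ there is one further obstruction, which we make explicit. When no such basis exists, we compute sizes of Jordan blocks and give a sharp bound for the eigenspaces at odd primes.
\end{abstract}

\maketitle

\section{Introduction}

A basis of Hecke eigenforms is the usual means of extracting arithmetic from a space of modular forms. At primes not dividing the level the Hecke operators can always be diagonalised, but at the other primes this can fail. For elliptic Eisenstein series the theory of oldforms tells us when it fails. In higher degree the cusps are governed by the classification of $p$-adic quadratic forms, and the question is more delicate.

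We recall the work closest to ours. Freitag \cite{F} studied Siegel Eisenstein series of arbitrary level using Hecke operators at primes not dividing the level. Walling \cite[Theorem 3.11]{W1} constructed a basis of eigenforms for the full Hecke algebra in degree 2, for square-free level and $k\ge4$. In \cite{W2} she extended this to degree $n$, square-free level and $k>n+1$, and for arbitrary level she diagonalised the operators at primes not dividing the level. For prime level see also B\"ocherer \cite{B} and Gunji \cite{G}; the latter works in the degenerate principal series, as we do. Dickson \cite{D} treated Klingen--Eisenstein series of square-free level.

Here we replace the square-free hypothesis by a condition that is necessary and sufficient. We allow any degree $n\ge2$, level $\N$ and character $\chi$, and any weight $k>(n+3)/2$; in this range Hecke summation always gives holomorphic forms. Put
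$$\N^\flat=\frac{\N}{\lcm(\rad\N,\ \cond\chi^2)},$$
where $\rad\N$ is the product of the primes dividing $\N$. We prove that \emph{for $k>n$, the space of Eisenstein series has a basis of eigenforms for the full Hecke algebra if and only if $\N^\flat$ is square-free}. For $k\le n$ we find the one additional condition that is needed, and it can fail even at prime level (Theorem 3.11). For example, with $\chi=1$ and $k>n$ the levels that work are the cube-free ones, while with $\chi=1$ and $k\le n$ only $\N=1$ works. In contrast with degree 1, a primitive character modulo 8 never works.

We also measure the failure (Theorem 3.12). For every $p|\N$, the largest Jordan block of $T(p)$ with eigenvalue 0 has size $\ord_p\N^\flat$. For $p$ odd and $k>n$, we identify each generalised eigenspace at $p$ with a space of functions on $\Z_p$-lattices of some rank $m\le n$. This gives the Jordan form of $T(p)$ and the minimal polynomial of each $T_j(p^2)$. It also bounds the local eigenspaces with $m\ge1$ by $2^{2m-1}$, whatever the power of $p$ in $\N$, and we determine when this bound is attained.

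Our method is to filter the space by the elementary divisors of the cusps, refining the ordering by $p$-rank used in \cite{W1}, \cite{W2}. The Siegel operator and a duality reduce each graded piece to one on which the Hecke operators are nilpotent (Propositions 3.3--3.7). In small weight two pieces can have the same eigenvalues, and we use work of Kudla and Rallis \cite{KR} to decide whether the extension splits (Proposition 3.8). To count eigenforms we prove a graded version of Corato-Zanarella's freeness theorem \cite{CZ}, using leading terms as he does (Proposition 3.10).

\section{Preliminaries}

Fix $n\ge2$, an integer $k>(n+3)/2$, a level $\N\in\Z_+$, and a character $\chi$ modulo $\N$ with $\chi(-1)=(-1)^k$. We write $M[G]=\tp GMG$, and $D_\gamma$ for the lower right block of a symplectic matrix $\gamma$. A pair $X=(C\ D)$ of $n\times n$ matrices is symmetric if $C\tp D=D\tp C$. An integral pair is coprime if it has rank $n$ modulo every prime.

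Let $\V$ be the space of functions $\phi$ on coprime symmetric pairs such that
$$\phi(GX\gamma)=(\det G)^k\,\overline\chi(\det D_\gamma)\,\phi(X)\qquad(G\in GL_n(\Z),\ \gamma\in\Gamma_0(\N)).$$
For $\tau$ in the Siegel upper half-space, with imaginary part $Y$, set
$$\E_\phi(\tau,s)=(\det Y)^s\sum\phi(C\ D)\det(C\tau+D)^{-k}|\det(C\tau+D)|^{-2s},$$
summing over $GL_n(\Z)$-classes of coprime symmetric pairs. This converges at $s=0$ when $k>n+1$. By Shimura \cite[\S7]{Sh}, for $k>(n+3)/2$ the meromorphic continuation of a Siegel Eisenstein series for any congruence subgroup is finite at $s=0$, and its value there is holomorphic in $\tau$. The forms $\E_\phi=\E_\phi(\cdot,0)$ make up the space $\Eis$. The series attached to the cusps in \cite{W1}, \cite{W2} come from the $\phi$ supported on one orbit.

The full Hecke algebra is generated by $T(p)$ and $T_j(p^2)$, for $1\le j\le n$ and all primes $p$. These are attached to the double cosets of $\delta^{-1}$ and $\delta_j^{-1}$, where
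$$\delta=\diag(pI_n,I_n),\qquad\delta_j=\diag(pI_j,I_{n-j},p^{-1}I_j,I_{n-j}),$$
and we normalise them as in \cite[\S2]{W2}. Let $\A_j$ be a set of matrices $A$ of determinant $p^j$ such that $A\Z^n$ runs over the lattices of index $p^j$ in $\Z^n$ that contain $p\Z^n$. For $p|\N$, the remark after \cite[Proposition 2.1]{W2} gives
\begin{equation}\label{hecke}
\begin{aligned}
(F|T(p))(\tau)&=\operatorname{avg}_BF\big((\tau+B)/p\big),\\
(F|T_j(p^2))(\tau)&=\sum_{A\in\A_j}\operatorname{avg}_BF\big(A^{-1}(\tau+B)\tp A^{-1}\big),
\end{aligned}
\end{equation}
where $B$ runs over $\Sym_n(\Z)$ modulo $p^2$.

We next define local versions of these objects, in any degree $n\ge1$. Take $p^e\parallel\N$ with $e\ge1$, and let $\chi_p$ be the $p$-part of $\chi$. Let $\omega$ be a quasi-character of $\Q_p^\times$, trivial on $1+p^e\Z_p$, and put $w=\omega(p)$. Let $\I(\omega)$ be the space of locally constant functions on symmetric pairs of rank $n$ over $\Q_p$ such that $\phi(GX)=\omega(\det G)\phi(X)$ for $G\in GL_n(\Q_p)$. Symplectic similitudes act by $\rho(g)\phi(X)=\phi(Xg)$; this is the degenerate principal series. With $K$ the closure of $\Gamma_0(p^e)$ in $Sp_n(\Z_p)$, put
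$$V=V^{(n)}(\omega)=\{\phi\in\I(\omega):\ \rho(\gamma)\phi=\overline\chi_p(\det D_\gamma)\phi\text{ for }\gamma\in K\}.$$
By restriction, $V$ is a space of functions on coprime symmetric pairs modulo $p^e$, and as such it does not depend on $w$. Define operators on $V$ by
\begin{align*}
u\phi(C\ D)&=\int\phi(pC\ \ D+CB)\,dB,\\
t_j\phi(C\ D)&=w^j\sum_{A\in\A_j}\int\phi\big(CA\ \ (D+CB)\tp A^{-1}\big)\,dB.
\end{align*}
Here and below $B$ runs over $\Sym_n(\Z_p)$, which has measure 1. Put $t_0=1$ and $t(z)=\sum_jp^{j(j-1)/2}t_jz^j$. In degree 0 we take $V=\C$ and $u=t(z)=1$.

For symmetric $R$ and $M$ we write $h(R)=\phi(I\ R)$ and $f(M)=\phi(M\ I)$. By continuity, either function determines $\phi$. We have $f(M)=\omega(\det M)h(M^{-1})$ for invertible $M$. For $\phi\in V$ and $G\in GL_n(\Z_p)$,
\begin{equation}\label{rel}
\begin{aligned}
h(R+B)&=h(R),& h(R[G])&=\omega\overline\chi_p(\det G)\,h(R),\\
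f(M+p^eB)&=f(M),& f(M[G])&=\omega\chi_p(\det G)\,f(M).
\end{aligned}
\end{equation}
These relations express the equivariance of $\phi$ under the upper unipotent, block diagonal and lower unipotent subgroups of $K$, whose product is $K$. In terms of $h$,
\begin{equation}\label{onh}
\begin{aligned}
uh(R)&=w^n\int h\big((R+B)/p\big)\,dB,\\
t_jh(R)&=w^{2j}\sum_{A\in\A_j}\int h\big(A^{-1}(R+B)\tp A^{-1}\big)\,dB.
\end{aligned}
\end{equation}
These operators commute, because the spherical Hecke algebra of $GL_n$ is commutative. Let $\mathbf e$ be a character of $\Q_p$ with kernel $\Z_p$. Suppose that $h(R)=\int\widehat h(T)\mathbf e(\tr RT)\,dT$, with $\widehat h$ an integrable function on the half-integral matrices (total measure 1). Then \eqref{onh} gives
\begin{equation}\label{four}
\widehat{t_jh}(T)=(w^2p^{-n-1})^j\sum_{A\in\A_j}\widehat h(T[A]).
\end{equation}
For half-integral $T$, we let $\rank_pT$ be the codimension of the radical of the quadratic form $T$ on $\F_p^n$. The radical consists of the isotropic vectors orthogonal to the whole space.

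We use three known facts. First, with $\omega^*=\omega^{-1}|\cdot|^{-n-1}$, the standard pairing
$$\langle\phi,\phi^*\rangle=\int_{\Sym_n(\Q_p)}\phi(I\ R)\,\phi^*(I\ R)\,dR$$
is $Sp_n(\Q_p)$-invariant and identifies $\I(\omega^*)$ with the contragredient of $\I(\omega)$. It is a positive multiple of the average of $\phi\phi^*$ over coprime pairs.

Second, let $U$ be a quadratic space over $\Q_p$ of dimension $2l$ and discriminant character $\kappa$, and write $Q(x)$ for the Gram matrix of $x\in U^n$. The Weil representation on Schwartz functions $\varphi$ on $U^n$ maps to $\I(\kappa|\cdot|^{-l})$ by $\phi((0\ I)g)=(g\varphi)(0)$. Up to a non-zero constant, $h(R)=\int\varphi(x)\mathbf e(\tr RQ(x))\,dx$. Call the image $\mathcal R_n(U)$. Suppose that $\kappa\ne1$ and $1\le l\le n$, so that there are two spaces $U$. Kudla and Rallis \cite{KR} show that $\I(\kappa|\cdot|^{-l})$ has finite length, and that the two modules $\mathcal R_n(U)$ are
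\begin{itemize}
\item distinct maximal submodules if $2l>n+1$;
\item the only irreducible submodules if $2l<n+1$.
\end{itemize}

Third, let $\nu(R)$ be the order of the image of $R:\Z_p^d\to(\Q_p/\Z_p)^d$. Summing over $\Sym_d(\Q_p)/\Sym_d(\Z_p)$, we have (see \cite{Ki1})
\begin{equation}\label{siegel}
\sum_R\nu(R)^{-s}=\frac{1-p^{-s}}{1-p^{d-s}}\prod_{1\le i\le d/2}\frac{1-p^{2i-2s}}{1-p^{2d+1-2i-2s}}.
\end{equation}
So for $d\ge1$ the series converges when $s>d$ and diverges at $s=d$. For Jordan decompositions, Witt cancellation and local densities we refer to \cite[Chapter 5]{Ki2}.

\section{Action of Hecke operators on Eisenstein series of arbitrary level}

We begin by reducing to one prime. For a character $\psi$ modulo $\N$ and a prime $p$, let $\psi^{(p)}$ be the prime-to-$p$ part of $\psi$. Let $\omega_p$ agree with $\psi_p$ on $\Z_p^\times$, with $\omega_p(p)=\overline\psi{}^{(p)}(p)p^k$.

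\begin{lem}
We have
$$\Eis\simeq\bigoplus_{\psi(-1)=(-1)^k}\V_\psi,\qquad\V_\psi=\bigotimes_{q|\N}V^{(n)}(\omega_q).$$
Let $S_p$ act by $\phi_q(C\ D)\mapsto\phi_q(pC\ D)$ on each factor with $q\ne p$. For $p|\N$, on $\V_\psi$ we have
$$T(p)=S_p\,u,\qquad T_j(p^2)=(\chi\psi)^{(p)}(p)^j\,t_j,$$
with $u$ and $t_j$ acting on the factor at $p$. For $p\nmid\N$, $T(p)$ is a scalar multiple of $S_p$ on $\V_\psi$, and $T_j(p^2)$ is a scalar.
\end{lem}

\begin{proof}
We first check that $\phi\mapsto\E_\phi$ is injective. Translating by $Sp_n(\Z)$, it suffices to recover $\phi(0\ I)$ from the series, for $\phi$ periodic modulo $\N$. Let $c(Y,s)$ be the mean of $\E_\phi(\tau,s)$ over the real part of $\tau$. The terms with $\rank C=r$ unfold to integrals over $\Sym_r(\R)$. So for large $\operatorname{Re}s$ their contribution is homogeneous in $Y$ of degree
$$\beta_r=ns+r(r+1)/2-r(k+2s).$$
With $\mathcal D$ the substitution $Y\mapsto2Y$, we get
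$$\prod_{r=1}^n(\mathcal D-2^{\beta_r})\,c(Y,s)=\prod_{r=1}^n(2^{ns}-2^{\beta_r})\,\phi(0\ I)(\det Y)^s.$$
This identity continues to $s=0$. There $\beta_r<0$ for $r\ge1$, so $\phi(0\ I)$ is determined.

By strong approximation, $\V$ is a space of functions on pairs modulo $\N$, invariant on the left under $SL_n(\Z/\N\Z)$. Let $\V_\psi$ be the subspace on which $GL_n(\Z/\N\Z)$ acts by $\psi\circ\det$. The Chinese Remainder Theorem factors it as stated.

Extend $\phi$ to rational pairs by $\phi(GX)=(\det G)^k|\det G|^{2s}\phi(X)$. For a rational similitude $g$ with positive multiplier, slashing by $g$ replaces $\phi(X)$ by $(\det g)^{k/2+s}\phi(Xg^{-1})$. Thus a Hecke operator acts on $\V$ by a matrix entire in $s$, and we may put $s=0$. Since $\prod_q\omega_q(x)=x^k$ for $x\in\Q^\times$, a pure tensor in $\V_\psi$ then extends as $\prod_q\phi_q(X)$. Here, for $q\nmid\N$, $\phi_q\in\I(\omega_q)$ equals 1 on coprime pairs.

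Suppose $p|\N$. By \eqref{hecke}, $T(p)$ and $T_j(p^2)$ send $\phi$ to
$$\operatorname{avg}_B\phi(pC\ \ D+CB)\quad\text{and}\quad p^{jk}\sum_A\operatorname{avg}_B\phi(CA\ \ (D+CB)\tp A^{-1}).$$
The factors with $q\ne p$ contribute $S_p$ and $\chi^{(p)}(p)^j$ respectively, giving the formulas.

Suppose $p\nmid\N$. Up to a constant, $T(p)$ sends $\phi$ to $\sum_\gamma\overline\chi(\det D_\gamma)\phi(X\gamma^{-1}\delta)$, summed over $(\delta\Gamma_0(\N)\delta^{-1}\cap\Gamma_0(\N))\backslash\Gamma_0(\N)$. The factors with $q|\N$ cancel the character and contribute $S_p$. The remaining sum at $p$ is $Sp_n(\Z_p)$-invariant, so it is a multiple of $\phi_p$. The same argument with $\delta_j$ shows that $T_j(p^2)$ is a scalar.
\end{proof}

The $S_p$ have finite order, and they commute with each other and with all the local operators. So $\Eis$ has a basis of eigenforms if and only if $u,t_1,\dots,t_n$ are diagonalisable on each factor of each non-zero $\V_\psi$.

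Until Theorem 3.11 we fix $p^e\parallel\N$, allow any $w\in\C^\times$, and write $\chi$ for $\chi_p$ and $\psi$ for $\omega|_{\Z_p^\times}$. Let $p^a$ and $p^b$ be the conductors of $\psi\overline\chi$ and $\psi\chi$. Let $\ell\ge0$ be the number of integers $i$ such that
\begin{equation}\label{range}
\max(a,1)\le i\le e-\max(b,1).
\end{equation}

Given a pair $X$, choose a coprime pair $(C\ D)\in GL_n(\Q_p)X$. The \emph{type} of $X$ is the list $\infty\ge\lambda_1\ge\dots\ge\lambda_n\ge0$ of exponents of the elementary divisors of $C$. We say $X$ lies in the \emph{stratum} $(d,r)$ if exactly $d$ of the $\lambda_i$ are 0 and exactly $r$ are at least $e$. We always write
$$m=n-d-r.$$
The strata are open and $K$-stable. Let $V_{d,r}$ consist of the $\phi\in V$ supported on the stratum $(d,r)$. We let $u$ and $t_j$ act on $V_{d,r}$ by applying the operator and then restricting to the stratum.

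\begin{lem}
For all $d_0,r_0$, the sum of the $V_{d,r}$ with $d\ge d_0$ and $r\le r_0$ is stable in $V$ under $u$ and the $t_j$. Hence $V$ has a stable filtration whose quotients are the $V_{d,r}$.
\end{lem}

\begin{proof}
The type of $(I\ R)$ is that of the finite group $R\Z_p^n$ modulo $\Z_p^n$. If $R+B$ equals $pR'$ or $AR'\tp A$, this group is a subquotient of the corresponding group for $R'$. So $\lambda_i(R)\le\lambda_i(R')$ for all $i$, and the claim follows from \eqref{onh}.
\end{proof}

Define $\Phi:V^{(n)}(\omega)\to V^{(n-1)}(\omega)$ by $\Phi\phi(C\ D)=\phi(C\oplus0\ \ D\oplus1)$. This is the local Siegel operator. Relations like those in the first assertion below are known for modular forms; see \cite{D}.

\begin{prop}
We have $\Phi u=u\Phi$ and $\Phi\,t(z)=(1+p^{n-1}z)\,t(z)\,\Phi$. If $b>0$ then $V_{d,r}=0$ for $r>0$. If $b=0$ then $\Phi^r:V^{(n)}_{d,r}\to V^{(n-r)}_{d,0}$ is bijective, and $\Phi$ is surjective.
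\end{prop}

\begin{proof}
Choose the elements of $\A_j$ in the form $A=\mat{A_1}0vx$ with $x\in\{1,p\}$. At $(C\oplus0\ \ D\oplus1)$, a row operation shows that the integrand defining $t_j\phi$ equals
$$\omega(x)^{-1}\,\Phi\phi\big(CA_1\ \ (D+CB_1)\tp A_1^{-1}\big),$$
where $B_1$ is the upper left block of $B$. With $x=1$, each $A_1\in\A_j$ occurs once. With $x=p$, each $A_1\in\A_{j-1}$ occurs $p^{n-j}$ times, since the lattice modulo $p$ is then the graph of a linear form on a space of dimension $n-j$. So $\Phi t_j=(t_j+p^{n-j}t_{j-1})\Phi$, which is the stated relation. The same row operation gives $\Phi u=u\Phi$.

For any coprime pair there is a $B$ with $D+CB\in GL_n(\Z_p)$. Using a Jordan decomposition, we see that each orbit of $GL_n(\Q_p)\times K$ in the stratum $(d,r)$ contains a pair $(M\oplus0_r\ \ I)$, with $M$ integral and $(M\ I)$ in the stratum $(d,0)$. So $\Phi^r$ is injective on $V_{d,r}$. If $r>0$ and $b>0$, taking $G=\diag(1,\dots,1,x)$ in \eqref{rel} gives $V_{d,r}=0$.

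Now let $b=0$ and $\phi'\in V^{(n-r)}_{d,0}$. We must show that $\phi(M\oplus0\ \ I)=\phi'(M\ I)$ is compatible with the two equivariance properties. Working modulo $p^e$, suppose that
$$(M'\oplus0\ \ I)=G\,(M\oplus0\ \ I)\,\gamma,\qquad\gamma=\mat{E^{-1}}Z0{\tp E},\quad E=\mat{E_1}{E_2}{E_3}{E_4},$$
with $E_4$ of size $r$. Then $G(M\oplus0)=(M'\oplus0)E$, so $M'E_2=0$. No elementary divisor of $M'$ vanishes modulo $p^e$, so $p|E_2$ and $E_4$ is invertible. The matrix $H=\mat I{E_2E_4^{-1}}0I$ satisfies $(M'\oplus0)[H]=M'\oplus0$. Replacing $G$ by $\tp HG$ and $\gamma$ by $\gamma\diag(H,\tp H^{-1})$ changes no determinant and makes $E_2=0$.

Now $G^{-1}=(M\oplus0)Z+\tp E$ is block upper triangular, with lower right block $\tp E_4$. The upper left blocks give
$$(M'\ I)=G_1(M\ I)\mat{E_1^{-1}}{Z_1}0{\tp E_1},$$
and the last matrix is symplectic. Since $\psi\chi=1$, we have $\psi(\det G)\overline\chi(\det E)=\psi(\det G_1)\overline\chi(\det E_1)$. So $\phi$ is well defined, and $\Phi^r$ is bijective. It follows that $\Phi$ maps each $V^{(n)}_{d,r}$ with $r>0$ onto $V^{(n-1)}_{d,r-1}$.
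\end{proof}

\begin{prop}
Put $c=wp^{-(n+1)/2}$. There is a perfect pairing between $V_{d,r}(\omega)$ and $V_{r,d}(\omega^*)$ under which the adjoints of $t(z)$ and $u$ are $t(c^2z)$ and $c^nu$.
\end{prop}

\begin{proof}
The matrix $J=\mat0{-I}{p^eI}0$ normalises $K$ and inverts the character $\chi(\det D_\gamma)$. Since $(M\ I)J=(p^eI\ \ {-M})$, it interchanges the strata $(d,r)$ and $(r,d)$. So $[\phi,\phi^*]=\langle\phi,\rho(J)\phi^*\rangle$ is a perfect pairing of $V(\omega)$ with $V(\omega^*)$, and it pairs $V_{d,r}$ only with $V_{r,d}$.

Let $\Pi=\int_K\chi(\det D_\gamma)\rho(\gamma)\,d\gamma$ be the projection onto $V$. Writing $K$ as the product of its three subgroups, we see that on $V$
$$u=\Pi\rho(\delta),\qquad t_j=w^j\,|\A_j|\,\Pi\rho(\delta_j).$$
As $\delta_j^{-1}J=J\delta_j$, the adjoint of $\Pi\rho(\delta_j)$ is $\Pi\rho(\delta_j)$. This gives the claim for $t_j$, since $w/\omega^*(p)=c^2$. Applying $\rho(\delta)$ to both arguments multiplies $\langle\ ,\ \rangle$ by $p^{n(n+1)/2}$, and $\delta^{-1}J=p^{-1}J\delta$. So the adjoint of $u$ is $p^{n(n+1)/2}\omega^*(p)^{-n}u=c^nu$.
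\end{proof}

Put $W_m(\omega)=V^{(m)}_{0,0}(\omega)$, so that $W_0=\C$.

\begin{prop}
Suppose $m\ge1$. Then $W_m=0$ unless $\psi\chi(-1)=1$. Its elements are supported on pairs for which every $\lambda_i$ satisfies \eqref{range}. On $W_m$, the operators $t_1,\dots,t_m$ are nilpotent and $u^\ell=0$. If $\ell\le1$ then $u,t_1,\dots,t_m$ all vanish on $W_m$.
\end{prop}

\begin{proof}
The stratum is represented by the pairs $(M\ I)$ where $M$ has all exponents in $[1,e-1]$. Suppose $f(M)\ne0$. We can assume $M$ is a direct sum of multiples of $(1)$, $\mat0110$ and $\mat2112$. Each of these has an automorphism of determinant $-1$, so $\psi\chi(-1)=1$ by \eqref{rel}.

Let $G$ multiply one coordinate, in a block of scale $p^i$, by $x$. If $x\equiv1\ (p^i)$ then $M^{-1}[G]-M^{-1}$ is integral, so $a\le i$. If $x\equiv1\ (p^{e-i})$ then $M[G]\equiv M\ (p^e)$, so $b\le e-i$.

On this stratum $\sum\lambda_i=-\ord_p\det R$. By \eqref{onh}, $t_jh(R)$ involves only points where this sum is larger by $2j$. Likewise $uh(R)$ involves only points where each $\lambda_i$ is larger by 1. The remaining claims follow.
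\end{proof}

Call $(d,r)$ \emph{admissible} if $da=rb=0$, and put
$$P_{d,r}(z)=\prod_{i=1}^d(1+w^2p^{-1-i}z)\prod_{i=1}^r(1+p^{n-i}z).$$

\begin{prop}
We have $V_{d,r}=0$ unless $(d,r)$ is admissible. If it is admissible, there is an isomorphism $V_{d,r}\simeq W_m(\omega|\cdot|^d)$ under which $t(z)$ and $u$ become
$$P_{d,r}(z)\,t(p^dz)\quad\text{and}\quad w^dp^{-d(d+1)/2}\,u.$$
If $P_{d,r}=P_{d',r'}$ with $(d,r)\ne(d',r')$, then
\begin{equation}\label{collide}
d+r=d'+r'\quad\text{and}\quad w^2=p^{d+d'+m+1}.
\end{equation}
If this does not occur for two non-zero pieces, then $V\simeq\bigoplus V_{d,r}$ as a module for $u,t_1,\dots,t_n$.
\end{prop}

\begin{proof}
Put $n'=d+m$, and form $\omega^*$ in degree $n'$. Passing to $\omega^*$ interchanges $a$ and $b$. So Propositions 3.3 and 3.4 give the vanishing, and for admissible $(d,r)$ they give
$$V^{(n)}_{d,r}(\omega)\simeq V^{(n')}_{d,0}(\omega)\simeq V^{(n')}_{0,d}(\omega^*)^\vee\simeq W_m(\omega^*)^\vee\simeq W_m(\omega|\cdot|^d).$$
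The constants in the two dualities are $c=wp^{-(n'+1)/2}$ and $c'=p^{d/2}/c$. Hence $t(z)$ becomes
$$\prod_{i=1}^r(1+p^{n-i}z)\prod_{i=1}^d(1+c^2p^{n'-i}z)\ t\big((cc')^2z\big),$$
and $u$ becomes $c^{n'}c'^{\,m}u$. These are the stated operators.

Suppose $P_{d,r}=P_{d',r'}$. Comparing degrees gives $d+r=d'+r'$; say $d<d'$. Then
$$\{w^2p^{-1-i}:d<i\le d'\}=\{p^{n-i}:r'<i\le r\},$$
and comparing the largest elements gives \eqref{collide}. By Proposition 3.5, $P_{d,r}$ is the only eigenvalue of $t(z)$ on $V_{d,r}$. So when these polynomials are distinct, the generalised eigenspaces split the filtration of Lemma 3.2.
\end{proof}

\begin{prop}
Every Jordan block of $u$ on $V$ with eigenvalue $0$ has size at most $\ell$. If $n\ge2$, $\psi=\chi$ and $\ell\ge1$, then there is one of size $\ell$.
\end{prop}

\begin{proof}
The number $N_0$ of non-zero eigenvalues of $u$, with multiplicity, is the number of admissible pairs with $m=0$. It does not depend on $w$. If $w^2$ is not a power of $p$, Propositions 3.5 and 3.6 give $\rank u^\ell=N_0$. The matrix entries of $u$ are Laurent polynomials in $w$, so $\rank u^\ell\le N_0$ for every $w$. This is the first claim.

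For the second, $V_{n-2,0}\simeq W_2$ is a subquotient of $V$. So it suffices to show that $u^{\ell-1}\ne0$ on $W_2(\omega)$ for every $w$. Here $a=0$ and $\ell=e-g$, where $g=\max(b,1)$.

Let $\mathcal Q$ be the set of symmetric matrices in $GL_2(\Z_p)$ with diagonal in $2\Z_p$. It is stable under inversion, under $Q\mapsto Q[G]$, and under $Q\mapsto Q+pB$. Since $\tr(Q^{-1}B)\in2\Z_p$, we have
\begin{equation}\label{det}
\det(Q+p^iB)/\det Q\in1+2p^i\Z_p\qquad(Q\in\mathcal Q,\ i\ge1).
\end{equation}
Now $\chi^2$ is trivial on $1+p^g\Z_p$. Hence $\chi$ is trivial on $1+2p^g\Z_p$, unless $p=2$ and $\chi$ has conductor 8.

Outside this case, let $h$ be the characteristic function of $p^{-\ell}\mathcal Q$. Then $f(M)=\omega(\det M)$ on $p^\ell\mathcal Q$, and \eqref{det} shows that \eqref{rel} holds. If $\chi$ has conductor 8, then $\chi^2=1$ and $\ell=e-1\ge2$. We then take $h(2^{-\ell}Q)=\chi(\det Q)$ for $Q\in\mathcal Q$, and $h=0$ elsewhere. Now $f$ is constant on $2^\ell\mathcal Q$, and \eqref{det} again gives \eqref{rel}.

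In both cases $h$ defines an element of $W_2$. With $H=\mat0110$,
$$u^{\ell-1}h(H/p)=w^{2(\ell-1)}\int h\big(p^{-\ell}(H+pB)\big)\,dB.$$
In the first case the integral is 1. In the second, $\det(H+2B)\equiv-(1+4B_{11}B_{22})\ (8)$ and $\chi(5)=-1$, so the integral is $\chi(-1)/2$.
\end{proof}

\begin{prop}
Suppose $n\ge2$, $\ell\le1$ and $|w|=p^k$, with $k$ an integer greater than $(n+1)/2$. Then $u,t_1,\dots,t_n$ fail to be simultaneously diagonalisable on $V$ if and only if $\psi=\chi=1$ and
\begin{enumerate}
\item[(i)] $w=p^k$ and $k\le n$, or
\item[(ii)] $w=-p^k$, $e=2$ and $k<n$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $u^2=t_n$, and by Proposition 3.7, $u$ has no non-trivial block with eigenvalue 0. So we need only consider the $t_j$. They act by scalars on each $V_{d,r}$.

\smallskip
{\bf Necessity.} Suppose the $t_j$ are not all scalar on a generalised eigenspace $Z$. By Proposition 3.6, $Z$ comes from exactly two non-zero pieces $(d,r)$ and $(d',r')$, where
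$$d<d',\qquad r>r',\qquad 2k=d+d'+m+1.$$
Admissibility gives $a=b=0$. So $e\le2$, and $\omega=\kappa|\cdot|^{-k}$ with $\kappa^2=1$. With $n'=d'+m$ we have $k\le n'\le n$. If $\kappa=1$ we are in case (i), so assume $\kappa\ne1$.

Let $Z'\simeq V_{d',r'}$ be the part of $Z$ supported on strata with second index at most $r'$. The $t_j$ are scalar on $Z'$ and on $Z/Z'$. The two modules $\mathcal R_n(U)$ span $\I(\omega)$, and they are stable under $\Pi$ and $\rho(\delta_j)$. So $Z$ is the sum of the two spaces $Z\cap\mathcal R_n(U)$. If both met $Z'$ trivially, they would embed in $Z/Z'$, and the $t_j$ would be scalar on $Z$. So for some $U$ there is a non-zero $\phi\in Z'\cap\mathcal R_n(U)$.

By Proposition 3.3, $\phi_1=\Phi^{r'}\phi$ is a non-zero eigenvector of $t(z)$ in degree $n'$, and its eigenvalue has degree $d'$ in $z$. It lies in $\mathcal R_{n'}(U)$, since $\Phi$ corresponds to $\varphi(x)\mapsto\varphi(x,0)$. It is supported where all $\lambda_i\le1$. So its function $h$ is supported on $p^{-1}\Sym_{n'}(\Z_p)$, and $\widehat h(T)$ depends only on the class of the quadratic form $T$ modulo $p$.

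Take $T$ of least $p$-rank $\mu$ with $\widehat h(T)\ne0$. If the image of $A$ and the radical of $T$ span $\F_p^{n'}$, then $T[A]$ is equivalent to $T$ modulo $p$. Otherwise $T[A]$ has smaller $p$-rank. So by \eqref{four}, the eigenvalue of $t_j$ is non-zero exactly when $j\le n'-\mu$, and therefore $\mu=m$. Thus $\widehat h(T_0\oplus0)\ne0$ for some non-singular half-integral $T_0$ of size $m$ and $p$-rank $m$. If $m$ is even then $2T_0$ is unimodular, also for $p=2$, so the discriminant character of $T_0$ is unramified.

Since $(n'+1)/2<k\le n'$, the submodule $\mathcal R_{n'}(U)$ is proper. Its annihilator under $\langle\ ,\ \rangle$ therefore contains some $\mathcal R_{n'}(U_0)$, where $U_0$ has character $\kappa$ and
$$\dim U_0=2(n'+1-k)=m+1+d'-d\ge m+2.$$
So, extending $\widehat h$ by zero, $\int\varphi(x)\widehat h(-Q(x))\,dx=0$ for all Schwartz functions $\varphi$ on $U_0^{n'}$. Hence $U_0$ does not represent $-T_0$, and in particular $m>0$. By \cite[63:21]{O}, this forces $\dim U_0=m+2$, and it forces $U_0$ and $T_0$ to have the same discriminant character. So $m$ is even and $\kappa$ is unramified, which gives $\psi=\chi=1$ and $w=-p^k$. As $m>0$ we have $e=2$ and $n\ge n'=k+m/2>k$. We are in case (ii).

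\smallskip
{\bf Sufficiency.} Put $m=0$ in case (i) and $m=2$ in case (ii), and put $d=k-m/2\ge1$. If the $t_j$ are diagonalisable in degree $n$, then by Proposition 3.3 they are diagonalisable in every lower degree. So it suffices to show that $t_d$ is not diagonalisable when $n=d+m$.

Let $T_0$ be empty in case (i), and the norm form of the unramified quadratic extension of $\Z_p$ in case (ii). Let $\Lambda=T_0\perp\Hy^d$, where $\Hy$ is the form $xy$. Let $\varphi$ be the characteristic function of $\{x\in\Lambda^n:\rank_pQ(x)\ge m\}$. In case (i), $\varphi$ is fixed by $Sp_n(\Z_p)$. In case (ii) it is supported on $\Lambda^n$, invariant under $GL_n(\Z_p)$, and periodic modulo $p\Lambda^n$; so it is fixed by the three subgroups generating $K$. Thus $\varphi$ gives an element of $V$. Its transform $\widehat h(T)$ is the local density $\alpha_\Lambda(T)$ when $\rank_pT\ge m$, and is 0 otherwise. By \eqref{four}, the transform of each $t_d^ih$ also vanishes when $\rank_pT<m$.

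Take $T=T_0\oplus pT_1$ with $T_1$ half-integral and non-singular. Exactly $p^{md}$ matrices $A\in\A_d$ have $\rank_pT[A]=m$, one for each complement to the radical. Lifting such a complement splits off a copy of $T_0$, so by Witt cancellation $T[A]$ is equivalent to $T_0\oplus p^3T_1$. Cancellation also gives $\alpha_\Lambda(T_0\oplus T_1)=c_0\,\alpha_{\Hy^d}(T_1)$ with $c_0>0$. Hence, for a constant $c_1\ne0$,
$$\int\widehat{t_d^ih}(T_0\oplus pT_1)\,dT_1=c_0c_1^i\,\Sigma_{2i+1},\qquad\Sigma_j=\int\alpha_{\Hy^d}(p^jT_1)\,dT_1.$$
The Fourier transform of $\alpha_{\Hy^d}$ is $\nu(R)^{-d}$. So $\Sigma_j$ is the sum of $\nu(R)^{-d}$ over $p^{-j}\Sym_d(\Z_p)/\Sym_d(\Z_p)$. On this set $\nu(R)\le p^{jd}$. By \eqref{siegel}, $\Sigma_j\to\infty$, while $\Sigma_j=O(p^{\varepsilon j})$ for every $\varepsilon>0$.

If $t_d$ were diagonalisable, $\Sigma_{2i+1}$ would be a linear combination of sequences $\xi^i$ with constant coefficients. The upper bound would force $|\xi|\le1$ for each $\xi$ that occurs, so the sequence would be bounded. This is a contradiction.
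\end{proof}

For $p$ odd we can describe $W_m$ completely. Let $\M$ be the $\C$-vector space whose basis is the set of isometry classes $[L]$ of non-degenerate integral $\Z_p$-lattices of rank $m\ge1$. We write $L\simeq\langle x_1p^{\lambda_1},\dots,x_mp^{\lambda_m}\rangle$ with units $x_i$ and $\lambda_1\ge\dots\ge\lambda_m\ge0$, and we grade $\M$ by $\sum\lambda_i$. Put
$$\sigma_j[L]=\sum_{\substack{pL\subseteq\Omega\subseteq L\\ [L:\Omega]=p^j}}[\Omega],\qquad\upsilon[L]=[L^p],$$
where $L^p$ is $L$ with its form scaled by $p$. Thus $\sigma_m=\upsilon^2$. The classes with $\lambda_1\ge\ell$ span a submodule, and we let $\M_\ell$ be the quotient.

\begin{prop}
Suppose $p$ is odd, $m\ge1$ and $\psi\chi(-1)=1$. Then $W_m(\omega)$ is isomorphic to the dual of $\M_\ell$, with $t_j$ and $u$ acting as the transposes of $w^{2j}\sigma_j$ and $w^m\upsilon$.
\end{prop}

\begin{proof}
Choose a character $\eta$ of $\Q_p^\times$ with $\eta(p)=1$ and $\eta^2=\psi\overline\chi$ on units. Write $h(R)=\eta(\det R)F(R^{-1})$. The relations in \eqref{rel} involving $G$ say that $F$ is a class function. By Proposition 3.5, $F$ is supported on the $M$ whose exponents satisfy \eqref{range}.

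For such $M$ and $R=M^{-1}$, the binomial series gives
$$R+B=R[(I+MB)^{1/2}],\qquad M+p^eB=M[(I+p^eRB)^{1/2}].$$
The two square roots are congruent to $I$ modulo $p^{\max(a,1)}$ and $p^{\max(b,1)}$ respectively. So the periodicity relations in \eqref{rel} hold for every class function $F$ with this support. For the same reason, the integrals over $B$ in \eqref{onh} can be dropped. We get $t_jF(M)=w^{2j}\sum_AF(M[A])$ and $uF(M)=w^mF(pM)$. Finally, scale $M$ by $p^{-\max(a,1)}$.
\end{proof}

\begin{prop}
Suppose $p$ is odd and $m,\ell\ge1$. Let $\mathfrak m$ be the ideal generated by $\upsilon,\sigma_1,\dots,\sigma_{m-1}$.
\begin{enumerate}
\item[(a)] For $1\le i\le m$, we have $\sigma_i^s\ne0$ on $\M_\ell$ if and only if $2is\le m(\ell-1)$.
\item[(b)] We have $\dim\M_\ell/\mathfrak m\M_\ell\le2^{2m-1}$, with equality if and only if $\ell\ge2m-1$. For $m=2$ the dimension is $2$ when $\ell=1$ and $6$ when $\ell=2$.
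\end{enumerate}
\end{prop}

\begin{proof}
(a) The condition is necessary because $\sigma_i$ has degree $2i$ and $\M_\ell$ has top degree $m(\ell-1)$. Conversely, take a unimodular lattice with hyperbolic pairs $v_j,v_j'$ for $j\le m/2$, and one further orthogonal vector $v$ if $m$ is odd. Multiply the basis vectors by $p$, one at a time, in the cyclic order $v_1,v_2,\dots,v_1',v_2',\dots,v$. After $N$ steps the lattice has $\lambda_1=\lceil2N/m\rceil$. Any $i$ consecutive steps give a term of $\sigma_i$, and all coefficients of $\sigma_i$ are non-negative. Take $N=is$.

(b) We first show that $\M$ is free over $\C[\upsilon,\sigma_1,\dots,\sigma_{m-1}]$; compare \cite[Theorem A]{CZ}. Put $g_i=\lambda_i-\lambda_{i+1}$ for $i<m$. A class is specified by $\lambda$ and the signs $\epsilon_i=\big(\frac{x_1\cdots x_i}p\big)$, for $i=m$ and for those $i$ with $g_i>0$. These signs are arbitrary. Call a class \emph{reduced} if $\lambda_m=0$, every $g_i\le2$, and $\epsilon_i=-1$ whenever $g_i=2$. The reduced classes have generating function $2\prod_{i<m}(1+y^i)^2$.

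Let $\Omega$ occur in $\sigma_j[L]$. The sum of the $s$ smallest exponents of $L$ is the least valuation of the form on $\wedge^sL$, and
$$\wedge^s\Omega\subseteq p^{\max(0,\,s-m+j)}\wedge^sL.$$
So the type of $\Omega$ is dominated by $(\lambda_1+2,\dots,\lambda_j+2,\lambda_{j+1},\dots,\lambda_m)$. Suppose it equals this type. Clearly $\Omega$ and $L$ have the same $\epsilon_m$. If $g_i>0$ for $L$, then the values of least valuation on $\wedge^{m-i}L$ lie in one square class, which determines $\epsilon_i\epsilon_m$. The inclusion above then shows that $\Omega$ and $L$ have the same $\epsilon_i$.

Now suppose $L'$ is not reduced. If $\lambda_m>0$ then $[L']\in\upsilon\M$. Otherwise choose $j$ with $g_j\ge3$, or with $g_j=2$ and $\epsilon_j=1$. Obtain $L$ from $L'$ by lowering the first $j$ exponents by 2. Then $[L']$ occurs in $\sigma_j[L]$. Every other term has strictly dominated type, or, when $g_j=2$, differs from $L'$ only in having $\epsilon_j=-1$. We induct on the degree, then on dominance, then on the number of $i$ with $g_i=2$ and $\epsilon_i=1$. This shows that the reduced classes generate $\M$. They do so freely, because $\M$ has Hilbert series
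$$\frac2{1-y^m}\prod_{i<m}\frac{1+y^i}{1-y^i}=\frac{2\prod_{i<m}(1+y^i)^2}{(1-y^m)\prod_{i<m}(1-y^{2i})}.$$

So $\dim\M/\mathfrak m\M=2^{2m-1}$, which gives the bound. Some reduced class has $\lambda_1=2m-2$, so the bound is strict when $\ell<2m-1$. For $m=2$ there are two reduced classes with $\lambda_1=0$ and four with $\lambda_1=1$, and $\mathfrak m\M$ begins in degree 2. This gives the two stated values.

It remains to show that $[L]\in\mathfrak m\M$ when $\lambda_1\ge2m-1$. By freeness it is enough that $\upsilon[L]\in\sum_{j=1}^m\sigma_j\M$. So we prove that
\begin{equation}\label{deep}
[L]\in\sum_{j=1}^m\sigma_j\M\quad\text{whenever }\lambda_1\ge2m.
\end{equation}
Put $\mu_i=\lfloor\lambda_i/2\rfloor$. Dividing the $i$th basis vector by $p^{\mu_i}$ gives a lattice $L_0\supseteq L$ with exponents in $\{0,1\}$. Let $G$ belong to the principal congruence subgroup $K_1$ of level $p$ in $K_0=GL(L_0)$. The Gram matrices of $GL$ and $L$ differ in position $(i,j)$ by an element of valuation greater than $(\lambda_i+\lambda_j)/2$. Orthogonalising, starting from the smallest exponent, shows that $GL\simeq L$. So the sum over the $K_1$-orbit of $L$ is a positive multiple of $[L]$.

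We use the Bernstein presentation of the Iwahori--Hecke algebra of $GL_m(\Q_p)$; see \cite{HKP}. Let $\mathcal B\subset K_0$ be the Iwahori subgroup, and let $\mathcal H^+$ be the subalgebra supported on integral matrices. It contains commuting elements $X_1,\dots,X_m$ with the following properties, each up to a non-zero scalar. For decreasing $\mu$, the monomial $X^\mu$ is $1_{\mathcal Bp^\mu\mathcal B}$. The $j$th elementary symmetric polynomial $e_j(X)$ is central, and it acts on sums of lattices as $\sigma_j$. Also, for the longest permutation $\pi$, the element $T_\pi=1_{\mathcal B\pi\mathcal B}$ is invertible in $\mathcal H^+$.

Order the basis so that $L=p^{\mu^-}L_0$, where $\mu^-$ is $\mu$ reversed. Then $K_1p^{\mu^-}K_0=\mathcal Bp^{\mu^-}K_0$, and multiplying this set by $\mathcal B\pi\mathcal B$ gives $\mathcal Bp^\mu K_0$. So the orbit sum is a multiple of $T_\pi^{-1}X^\mu1_{K_0}$. We have $\mu_1\ge m$ and $X_1^m=\sum_{j=1}^m(-1)^{j-1}e_j(X)X_1^{m-j}$. Hence the orbit sum lies in $\sum_je_j(X)\mathcal H^+1_{K_0}$. Elements of $\mathcal H^+1_{K_0}$ are combinations of sublattices of $L_0$, and these are integral. This proves \eqref{deep}.
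\end{proof}

We return to global notation. Let $\Psi$ be the set of characters $\psi$ modulo $\N$ such that $\psi_q\chi_q(-1)=1$ for every prime $q|\N$, and such that $\cond(\psi\chi)\cond(\psi\overline\chi)$ divides $\N$.

\begin{thm}
Take $n\ge2$, $k>(n+3)/2$, $\N\in\Z_+$, and $\chi$ modulo $\N$ with $\chi(-1)=(-1)^k$. Then $\Eis$ has a basis of simultaneous eigenforms for the full Hecke algebra if and only if both of the following hold.
\begin{enumerate}
\item[(a)] $\N^\flat=\N/\lcm(\rad\N,\cond\chi^2)$ is square-free.
\item[(b)] For every prime $p|\N$ and every $\psi\in\Psi$ with $\chi_p=\psi_p=1$, we have
$$\psi^{(p)}(p)\ne1\ \text{ if }k\le n,\qquad\psi^{(p)}(p)\ne-1\ \text{ if }k<n\text{ and }p^2|\N.$$
\end{enumerate}
In particular, for $k>n$ condition {\rm(a)} alone is necessary and sufficient.

The basis can be taken in the spaces $\V_\psi$ and consisting of eigenvectors of the $S_p$. For each basis element and each $p|\N$ there is an admissible pair $(d,r)$ such that the eigenvalues $\lambda_j(p^2)$ of $T_j(p^2)$ satisfy
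\begin{multline*}
1+\sum_{j=1}^np^{j(j-1)/2}\lambda_j(p^2)z^j\\
=\prod_{i=1}^d\big(1+(\chi\overline\psi)^{(p)}(p)p^{2k-1-i}z\big)\prod_{i=1}^r\big(1+(\chi\psi)^{(p)}(p)p^{n-i}z\big).
\end{multline*}
On this element $T(p)$ acts as $\overline\psi{}^{(p)}(p)^dp^{kd-d(d+1)/2}S_p$ if $d+r=n$, and as $0$ otherwise.
\end{thm}

\begin{proof}
Fix $p|\N$. Since $\chi^2=(\psi\chi)/(\psi\overline\chi)$, we have $\max(a,b)\ge\ord_p\cond\chi^2$. Hence
\begin{equation}\label{ell}
\ell\le\ord_p\N^\flat,\quad\text{with equality when }\psi=\chi.
\end{equation}
Also $\V_\chi\ne0$, since each of its factors has $V_{n,0}\ne0$. By Lemma 3.1 and Proposition 3.7, condition (a) is necessary.

Assume (a). We claim that $\V_\psi\ne0$ exactly when $\psi\in\Psi$. Consider the factor at a prime $q|\N$. If $ab=0$, this factor is non-zero and both conditions defining $\Psi$ hold at $q$. If $ab>0$, the factor is $W_n$. By Proposition 3.5 it vanishes unless $\psi_q\chi_q(-1)=1$ and $a+b\le e$. For odd $q$ these conditions are sufficient, by Proposition 3.9. For $q=2$ they cannot hold: they would give $a,b\ge3$, so $e\ge\max(a,b)+3$, contrary to (a). This proves the claim.

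By \eqref{ell}, $\ell\le1$ for every factor, and $w=\overline\psi{}^{(p)}(p)p^k$. So Proposition 3.8 shows that all factors of all non-zero $\V_\psi$ are diagonalisable if and only if (b) holds. The eigenvalues follow from Lemma 3.1 and Propositions 3.5 and 3.6.
\end{proof}

For square-free level and $k>n+1$, this recovers the eigenbases of \cite{W1} and \cite{W2}. (For $n=2$ and $d=r=1$ our eigenvalue agrees with \cite[Proposition 3.9]{W1}; the exponent $2k-2$ is printed as $2k-3$ in Theorem 3.11 of the arXiv version.) The eigenvalues at primes not dividing $\N$ were computed in \cite[\S5]{W2}.

We now describe the Hecke action without assuming (a). Let $\Delta(m,\ell)$ be the coefficient of $y^m$ in $\big((1+y)/(1-y)\big)^\ell$.

\begin{thm}
Take $n,k,\N,\chi$ as in the first sentence of Theorem 3.11, and let $p|\N$.
\begin{enumerate}
\item[(a)] $T(p)$ is invertible on $\Eis$ if and only if $p\nmid\N^\flat$. Otherwise its largest Jordan block with eigenvalue $0$ has size $\ord_p\N^\flat$.
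\item[(b)] Suppose $k>n$. Then the generalised eigenspaces in the factor of $\V_\psi$ at $p$ are isomorphic to the non-zero $V_{d,r}$. Those with $m=0$ have dimension $1$.
\item[(c)] Suppose that $k>n$, $p$ is odd, $\psi_p\chi_p(-1)=1$, $(d,r)$ is admissible, and $m,\ell\ge1$. Then the following hold on $V_{d,r}$.
\begin{itemize}
\item The rank of $u^s$ is $\Delta(m,\ell-s)$ for $0\le s\le\ell$.
\item The largest Jordan block of $t_j$ has size
$$1+\left\lfloor\frac{m(\ell-1)}{2\max(1,\,j-d-r)}\right\rfloor.$$
\item The simultaneous eigenspace has dimension at most $2^{2m-1}$, with equality if and only if $\ell\ge2m-1$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Lemma 3.1, Proposition 3.7 and \eqref{ell}. For (b), note that \eqref{collide} would give $2k=d+d'+m+1\le2n$; now apply Proposition 3.6.

For (c) we use Propositions 3.6 and 3.9. There are two unimodular classes of each positive rank, so $\dim\M_\ell=\Delta(m,\ell)$. The operator $\upsilon^s$ maps the classes with $\lambda_1<\ell-s$ to distinct classes and kills the others. This gives the ranks.

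Write $P_{d,r}(z)=\sum c_sz^s$. The numbers $w^2p^{-1-i}$ and $p^{n-i}$ in $P_{d,r}$ are roots of unity times distinct powers of $p$, since $2k-1-d>n$. So for $0\le s\le d+r$, the sum defining $c_s$ has a unique term of least $p$-adic valuation, and $c_s\ne0$. The nilpotent part of $t_j$ is therefore the transpose of a linear combination of $\sigma_i,\dots,\sigma_m$, where $i=\max(1,j-d-r)$ and the coefficient of $\sigma_i$ is non-zero. The $s$th power of this combination vanishes if $2is>m(\ell-1)$, by the grading. Otherwise its component of least degree is non-zero, by Proposition 3.10(a).

Finally, the simultaneous eigenspace is dual to $\M_\ell/\mathfrak m\M_\ell$, so Proposition 3.10(b) applies.
\end{proof}

\smallskip\noindent{\bf Remarks.}
(1) Suppose $p^e\parallel\N$ and $\chi_p$ has conductor $p^c$. For odd $p$, condition (a) of Theorem 3.11 says that $e\le\max(c,1)+1$. For $p=2$ it says that $e\le2$ or $e=c\ge4$. So for $k>n$ and $\chi$ primitive, a basis of eigenforms exists unless $8\parallel\N$.

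(2) The span of the eigenforms in $\V_\psi$ is the tensor product of the local spans. In degree 2 we have $m\le2$, so Proposition 3.10 counts the independent eigenforms at every odd level. For instance, take $\N=p^3$ with $p$ odd, and $\chi=1$. The space $\V_1$ has dimension $3+2\cdot4+8$ and contains $3+2\cdot2+6$ independent eigenforms. Each of the other $(p-3)/2$ even characters modulo $p$ contributes dimension 8 and 6 eigenforms. So the whole space has dimension $4p+7$, and its eigenforms span a subspace of dimension $3p+4$.

(3) Theorem 3.11 and Theorem 3.12(a),(b) hold at all primes, but we have not obtained an analogue of Theorem 3.12(c) for $p=2$. For odd $p$, Proposition 3.9 reduces the smaller Jordan blocks of $T_j(p^2)$, and the eigenspaces with $m\ge3$ and $1<\ell<2m-1$, to a finite calculation. We do not have closed formulas for these.

\end{document}
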